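\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\lp}{{\mathrm{lp}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The factor map for stratifolds and real analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuribayashi's factor map compares Souriau's de Rham complex of a diffeological space with the singular de Rham complex. It is known to be a quasi-isomorphism for finite dimensional smooth CW complexes and for parametrized stratifolds. We decide exactly when it is a quasi-isomorphism for two further classes of singular spaces. For every regular stratifold, we identify it with a comparison map from \v{C}ech to singular cohomology, and we show that no topological criterion exists for arbitrary stratifolds. For the union of two analytic hypersurfaces $z=0$ and $z=F(x)$, where $F$ is a reduced real equation with isolated singularities, its kernel on cohomology has dimension $\sum(\mu-\tau)$, and it is a quasi-isomorphism if and only if all the singularities are quasi-homogeneous. In particular, the de Rham theorem for Souriau's complex fails for a compact real algebraic surface.
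\end{abstract}

\maketitle

\section{Introduction}

A diffeological space $X$ has two de Rham complexes. Souriau's complex $\Omega^*(X)$ consists of compatible families of forms on the plots of $X$; see \cite{IZ}. The singular de Rham complex $A^*(X)$ was introduced by Kuribayashi \cite{K}, together with the {\it factor map} $\alpha:\Omega^*(X)\to A^*(X)$. His main theorem \cite[Theorem 2.4]{K} has two halves. The first says that $A^*(X)$ always computes the smooth singular cohomology. Thus the de Rham theorem holds for Souriau's complex precisely when $\alpha$ is a quasi-isomorphism. The second says that this is so for finite dimensional smooth CW complexes and for parametrized stratifolds. Our subject is the range of validity of the second half, which is the problem of Hector discussed in \cite[Section 2]{K}.

The map $H^1(\alpha)$ is always injective \cite[Proposition 6.11]{K}, and it is not surjective for the irrational torus. Obstructions to the de Rham theorem have been organized into exact and spectral sequences in \cite{IZ2, K2, Mi}; see also \cite{Ah} for a \v{C}ech version of the theorem and \cite{K3} for applications of the factor map. The irrational torus has no non-constant smooth function, so these works leave room for the hope that $\alpha$ is a quasi-isomorphism for all tame singular spaces. The natural candidates are the stratifolds with a reasonable topology and the real algebraic sets.

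We first treat regular stratifolds, on which Kreck \cite{Kr} builds his homology theory. They need not be parametrized, or even locally connected. Theorem \ref{thm:reg} computes both de Rham cohomologies of every regular stratifold and gives a necessary and sufficient topological condition for $\alpha$ to be a quasi-isomorphism. It leads to Theorem \ref{thm:list}, which contains the second half of \cite[Theorem 2.4]{K}. Without regularity the conclusion fails, even for a stratifold homeomorphic to a finite polyhedron; see Proposition \ref{prop:irr}.

We then show that the hope is also false for algebraic sets. On the surface
\[
z\bigl(z-xy(y-x)(y-x^2)\bigr)=0
\]
in $\R^3$, there is a Souriau form which is zero on one sheet and $dx\wedge dy$ on the other. It is closed, but it is not exact on any neighborhood of the origin. Theorem \ref{thm:double} determines Souriau's cohomology and the kernel of $H(\alpha)$ for a class of such sets in every dimension. The defect is the difference of the Milnor and Tjurina numbers.

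We mention the earlier work closest to our proofs. The sheaf argument in Section \ref{sect:sheaf} is the one used by Smith \cite{Sm} and Mostow \cite{Mo} for other notions of differential form. Forms on a stratifold which are locally pulled back from the strata were studied by Ewald \cite{Ew}. We show that, in the regular case and in a suitable topology, every Souriau form has this property. For restrictions of {\it ambient} forms to a singular variety, the failure of the Poincar\'e lemma and its relation to quasi-homogeneity are classical \cite{Re, BH, Sa}; see \cite{Ta} for a recent smooth version. Those examples do not settle our problem, because Souriau forms need not extend to the ambient space, so that more primitives are available. We reduce the problem instead to the relative Poincar\'e lemma, which is studied in \cite{DJZ}. In the holomorphic setting, the role of $\mu-\tau$ in the relative problem goes back to Varchenko \cite{Va}; see also \cite{Ko}. Lemma \ref{lem:formal} is a formal version of that computation.

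\section{The main results}\label{sect:main}

Manifolds are Hausdorff and second countable, subsets carry the sub-diffeology, and coefficients are real. Let $\A^q=\{x\in\R^{q+1}\mid \sum x_i=1\}$, which contains the standard simplex $\Delta^q$. For a diffeological space $X$, the smooth maps $\A^q\to X$ form a simplicial set $S^D_\bullet(X)$. We write $C_*(X)$ and $C^*(X)$ for its chain and cochain complexes. The singular de Rham complex $A^*(X)$ consists of the simplicial maps $S^D_\bullet(X)\to\Omega^*(\A^\bullet)$, and the factor map is the morphism of cochain algebras given by $\alpha(\omega)(\sigma)=\sigma^*\omega$.

By \cite[Corollary 2.5 and Section 4.1]{K}, integration over $\Delta^q$ is a natural quasi-isomorphism $A^*(X)\to C^*(X)$. We use it to identify the two cohomologies. Then $H(\alpha)$ assigns to a closed form its periods on smooth cycles.

\begin{defn}
A Hausdorff topology on a diffeological space $X$ is {\it admissible} if all plots are continuous and every open cover has a subordinate locally finite partition of unity by continuous smooth functions. With such a topology, $X$ is {\it locally smoothly contractible} if each open neighborhood $U$ of a point contains an open neighborhood $V$ of that point such that $V\hookrightarrow U$ is smoothly homotopic to a constant map.
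\end{defn}

An admissible topology is paracompact. It gives a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@C35pt@R18pt{
\check H^*(X)\ar[r]^-{e}\ar[d]_{c} & H^*(\Omega^*(X))\ar[d]^{H(\alpha)}\\
H^*(X;\R)\ar[r]^-{r} & H^*(A^*(X)),
}}
\end{equation}
which we construct in Section \ref{sect:sheaf}. Here $c$ is the canonical map from \v{C}ech cohomology to ordinary singular cohomology, and $r$ restricts cochains to smooth simplices.

A stratifold $S$ defines a diffeological space $k(S)$; the definitions are recalled in the Appendix. Let $S^\lp$ be the set $S$ with the topology generated by the path components of open subsets of $S$. Every continuous map from a locally path-connected space to $S$ is continuous as a map to $S^\lp$. In particular, $S$ and $S^\lp$ have the same singular simplices, and $S^\lp=S$ if $S$ is locally path-connected.

\begin{thm}\label{thm:reg}
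Let $S$ be a regular stratifold. The topology of $S^\lp$ is admissible for $k(S)$, and the maps
\[
e:\check H^*(S^\lp)\to H^*(\Omega^*(k(S))),\qquad r:H^*(S;\R)\to H^*(A^*(k(S)))
\]
are isomorphisms. Hence the factor map for $k(S)$ is a quasi-isomorphism if and only if $c:\check H^*(S^\lp)\to H^*(S;\R)$ is an isomorphism.
\end{thm}

We call a subset $X$ of a manifold {\it locally a weighted cone} if each point of $X$ is the center of a coordinate ball $B$ such that $X\cap B$ is stable under the maps $(x_i)\mapsto(t^{w_i}x_i)$, $0\le t\le1$, for some positive integers $w_i$.

\begin{thm}\label{thm:list}
The factor map for $X$ is a quasi-isomorphism in each of the following cases.
\begin{enumerate}
\item[(i)] $X=k(S)$ for a regular stratifold $S$ which, as a topological space, is locally contractible or has the homotopy type of a CW complex.
\item[(ii)] $X$ is locally smoothly contractible for some admissible topology. This includes parametrized stratifolds and subsets of manifolds which are locally weighted cones.
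\item[(iii)] $X$ is a smooth CW complex, of finite or infinite dimension.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) are obtained by standard methods, and the de Rham theorem for smooth CW complexes goes back to Iwase and Izumida \cite{II}. The next result shows that regularity cannot be dropped from (i) or from Theorem \ref{thm:reg}.

\begin{prop}\label{prop:irr}
The wedge of a circle and a $2$-sphere has two stratifold structures with the same strata such that $\alpha$ is a quasi-isomorphism for the first, while $H^1(\alpha)$ is not surjective for the second.
\end{prop}

We turn to analytic sets. Let $M$ be a real analytic manifold of dimension $n\ge2$ and $F:M\to\R$ an analytic function. Put
\[
X_F=\{(x,z)\in M\times\R\mid z(z-F(x))=0\}.
\]
This is the union of two copies of $M$. They meet along $Z=F^{-1}(0)$ and are tangent along $\Sigma=\{a\in Z\mid dF(a)=0\}$. In coordinates centered at $a\in\Sigma$, the Milnor and Tjurina numbers are
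\[
\mu_a=\dim\R[[x]]/(\partial_1F,\dots,\partial_nF),\qquad
\tau_a=\dim\R[[x]]/(F,\partial_1F,\dots,\partial_nF).
\]
We say that $F$ is a {\it reduced equation with isolated singularities} if, for each $a\in\Sigma$, the number $\mu_a$ is finite and every analytic germ at $a$ which vanishes on $Z$ is a multiple of $F$.

\begin{thm}\label{thm:double}
Let $F$ be a reduced equation with isolated singularities.
\begin{enumerate}
\item[(i)] For every $q$, one has $H^q(\Omega^*(X_F))\cong H^q(X_F;\R)\oplus\Ker H^q(\alpha)$, and
\[
\Ker H^q(\alpha)\cong
\begin{cases}
\prod_{a\in\Sigma}\R^{\mu_a-\tau_a} & \text{if } q=n,\\
0 & \text{if } q\ne n.
\end{cases}
\]
\item[(ii)] The factor map for $X_F$ is a quasi-isomorphism if and only if $\mu_a=\tau_a$ for all $a\in\Sigma$. Equivalently, near each $a\in\Sigma$, the function $F$ is a weighted homogeneous polynomial with positive weights in suitable analytic coordinates.
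\end{enumerate}
\end{thm}

\begin{cor}\label{cor:alg}
{\rm (i)} For every $n\ge2$, there is a compact real algebraic set, the union of two smooth $n$-spheres, for which $H^n(\alpha)$ is not injective.

{\rm (ii)} There is a compact real algebraic set $X$ of dimension $3$ for which $H^3(\Omega^*(X))$ is infinite dimensional.
\end{cor}

\begin{rem}
The range $n\ge2$ in Corollary \ref{cor:alg} is optimal, since $H^0(\alpha)$ and $H^1(\alpha)$ are always injective. We do not determine the cokernel of $H(\alpha)$ for $X_F$ when some $\mu_a\neq\tau_a$.

The condition in Theorem \ref{thm:reg} is not automatic. The Hawaiian earring, with the smooth functions that are constant near the base point, is a locally path-connected regular stratifold. Its $\check H^1$ has countably infinite dimension. This is impossible for a dual vector space such as $H^1(S;\R)$.
\end{rem}

Section \ref{sect:prelim} constructs the square \eqref{eq:square} and proves a smoothing lemma. Theorems \ref{thm:reg} and \ref{thm:list} and Proposition \ref{prop:irr} are proved in Section \ref{sect:proofs}. Section \ref{sect:double} proves Theorem \ref{thm:double} and Corollary \ref{cor:alg}. The Appendix collects the facts on stratifolds that we use.

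\section{Preliminaries}\label{sect:prelim}

\subsection{Sheaves of forms and of cochains}\label{sect:sheaf}

\begin{lem}\label{lem:adm}
Let $X$ be a diffeological space with a second countable Hausdorff topology for which the plots are continuous. Suppose that for every open $U$ and $x\in U$, there is a continuous smooth function $\rho\ge0$ with $\rho(x)>0$ and $\supp\rho\subset U$. Then the topology is admissible.
\end{lem}

\begin{proof}
Given an open cover, choose such functions $\rho_1,\rho_2,\dots$, each supported in a member of the cover, so that the sets $\{\rho_j>0\}$ cover $X$. Let $\chi\ge0$ be a smooth function on $\R$ which is positive exactly on $(0,\infty)$. Put $g_j=\rho_j\prod_{i<j}\chi(1/j-\rho_i)$. If $i$ is the least index with $\rho_i(x)>0$, then $g_i(x)>0$, and all $g_j$ with $j$ large vanish on a fixed neighborhood of $x$. Now divide by $\sum g_j$.
\end{proof}

The lemma applies to stratifolds and to subsets of manifolds, with their usual topologies.

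\begin{lem}\label{lem:small}
Let $\{U_i\}$ be an open cover of $X$ for an admissible topology. Then $\sum_iC_*(U_i)\hookrightarrow C_*(X)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $C'_*(U)$ be the complex of smooth simplices $\Delta^q\to U$. The assertion holds for $C'_*$ by barycentric subdivision, and the restriction $C_*(U)\to C'_*(U)$ is a quasi-isomorphism for every $U$; see \cite[Section 4.1]{K}. For both complexes, the intersection of the sum over $U_1,\dots,U_{m-1}$ with the complex of $U_m$ is the sum over the sets $U_i\cap U_m$. The Mayer--Vietoris sequence and induction show that $\sum_iC_*(U_i)\to\sum_iC'_*(U_i)$ is a quasi-isomorphism for finite families. The general case follows by taking a direct limit.
\end{proof}

Fix an admissible topology on $X$. Then $U\mapsto\Omega^q(U)$ is a fine sheaf $\Omega^q_X$. Let $\mathcal S^q$ be the sheaf associated with $U\mapsto C^q(U)$. It is fine, because a cochain can be multiplied by any function of the first vertex. Cochains on open sets which agree on the overlaps extend to the union. By paracompactness, $C^q(X)\to\mathcal S^q(X)$ is therefore surjective \cite[Theorem I.6.2]{Bre}. Its kernel consists of the cochains vanishing on $\sum_iC_*(U_i)$ for some open cover, and it is acyclic by Lemma \ref{lem:small}.

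Thus the hypercohomologies of $\Omega^*_X$ and $\mathcal S^*$ are $H^*(\Omega^*(X))$ and $H^*(A^*(X))$. In the same way, the sheaves $\mathcal S^*_{\rm top}$ of ordinary singular cochains compute $H^*(X;\R)$. The two composites
\[
\R\to\Omega^*_X\xrightarrow{\ \int\ }\mathcal S^*,\qquad \R\to\mathcal S^*_{\rm top}\to\mathcal S^*
\]
agree. Taking hypercohomology, we obtain \eqref{eq:square}. It is natural for maps which are both continuous and smooth.

\begin{prop}\label{prop:lsc}
If $X$ is locally smoothly contractible for an admissible topology, then $e$ and $H(\alpha)$ are isomorphisms.
\end{prop}

\begin{proof}
The cohomologies of $\Omega^*$ and $C^*$ are invariant under smooth homotopy; see \cite[6.88]{IZ} and \cite[Corollary 2.6]{K}. Hence $\R\to\Omega^*_X$ and $\R\to\mathcal S^*$ are quasi-isomorphisms on stalks. It follows that $e$ and $H(\alpha)\circ e$ are isomorphisms.
\end{proof}

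\subsection{Smoothing maps into a regular stratifold}

We say that a stratifold $Y$ has the {\it smoothing property} if the following holds. Let $W$ be a manifold, $A\subset W$ a closed set, $u:W\to Y$ a continuous map which is smooth near $A$, and $N\subset W\times Y$ an open neighborhood of its graph. Then there is a homotopy $u_t$ from $u$ to a smooth map, stationary on $A$, such that the graph of each $u_t$ lies in $N$. By enlarging $A$, one can then make the homotopy stationary near $A$.

\begin{lem}\label{lem:smoothing}
A regular stratifold $S$ has the smoothing property. So does the factor $L$ of each of its product charts $V\times L$.
\end{lem}

\begin{proof}
(1) Open subsets of Euclidean spaces have the property by Whitney's approximation theorem. It passes to open subsets, and to retracts by pulling $N$ back along the retraction. It passes from $L$ to $V\times L$, by deforming one component after the other.

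(2) Let $o$ be a point of the $0$-stratum of a stratifold $L$, and suppose that $L-\{o\}$ has the property. We show that $L$ has it. Choose a metric $\delta$ on $L$. On $W'=u^{-1}(L-\{o\})$, take a smoothing homotopy subject to the additional open condition
\[
\delta(u_t(w),u(w))<\delta(u(w),o).
\]
Extend it by the value $o$ outside $W'$. The extension is continuous, since $\delta(u_t(w),o)\le2\delta(u(w),o)$. The map $u_1$ is smooth by (S3) in the Appendix.

(3) Suppose that $Y$ is covered by open sets with the property. We show that $Y$ has it. Choose a locally finite sequence of relatively compact open sets $O_j\subset W$, and compact sets $W_j\subset O_j$ covering $W$, such that $u(\overline{O_j})$ lies in a member $Y_j$ of the cover. Remove from $N$ the closed set $\bigcup_j\overline{O_j}\times(Y-Y_j)$. Put $A_j=A\cup W_1\cup\dots\cup W_j$ and $u^0=u$.

Suppose that $u^{j-1}$ is smooth near $A_{j-1}$ and has its graph in $N$. Let $h_t$ be a smoothing homotopy of $u^{j-1}:O_j\to Y_j$ within $N$, stationary near $A_{j-1}\cap O_j$. Let $\lambda:W\to[0,1]$ be continuous, supported in $O_j$ and equal to $1$ near $W_j$. Then $h_{t\lambda(w)}(w)$ extends to a homotopy from $u^{j-1}$ to a map $u^j$ which is smooth near $A_j$. Near any point only finitely many of these homotopies move, so their concatenation is the required homotopy.

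(4) Let $S_{\ge i}$ be the open union of the strata of dimension at least $i$. It is empty for large $i$. Suppose that $S_{\ge i+1}$ has the property, and let $V\times L$ be a product chart at a point of the $i$th stratum. Then $L-\{o\}$ is a retract of the open subset $V\times(L-\{o\})$ of $S_{\ge i+1}$. By (1) and (2), both $L$ and $V\times L$ have the property. By (3), so does $S_{\ge i}$. Descending induction completes the proof.
\end{proof}

\section{Proofs}\label{sect:proofs}

\subsection{Proofs of Theorems \ref{thm:reg} and \ref{thm:list}}

The key observation is that a plot may approach the point $o\in L$ at arbitrarily high speed. This forces forms to be constant in the $L$-direction.

\begin{lem}\label{lem:rigid}
Let $x=(v_0,o)$ in a product chart $V\times L$ of a regular stratifold $S$. Let $\omega$ be a form on a neighborhood of $x$ in $S^\lp$. Then, on a smaller such neighborhood, $\omega$ is the pullback of $\omega|_{V\times\{o\}}$ by the projection to $V$.
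\end{lem}

\begin{proof}
Let $V_j$ and $L_j$ be the open balls of radius $1/j$ about $v_0$ and $o$, and let $P_j$ be the path component of $o$ in $L_j$. The sets $V_j\times P_j$ form a neighborhood basis of $x$ in $S^\lp$. We consider only indices $j$ so large that $\omega$ is defined on $V_j\times P_j$. Call a form $\theta$ {\it $j$-horizontal} if, for every plot $g=g(t)$ of $P_j$, the form $(1_{V_j}\times g)^*\theta$ has no term containing a differential $dt_i$.

We claim that each $q$-form $\theta$ defined near $x$ is $j$-horizontal for large $j$. Suppose not; then $q\ge1$. For each $j$, there are $v_j\in V_j$ and a plot $g_j$ of $P_j$ such that some term of $(1\times g_j)^*\theta$ containing a $dt_i$ is non-zero at a point $(v_j,t_j)$. Precomposing $g_j$ with a smooth map having a suitable large derivative, we may assume that $g_j$ is defined on $\R^q$, that $t_j=0$, and that this term has a coefficient of absolute value at least $j$ at $(v_j,0)$.

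Choose disjoint closed balls $B_j\subset\R^q-\{0\}$ converging to $0$, with centers $b_j$. There is a continuous map $G_j:\R^q\to P_j$ which equals $g_j(t-b_j)$ near $b_j$ and equals $o$ outside a compact subset of the interior of $B_j$. Indeed, on concentric shells we first contract to $g_j(0)$ and then follow a path to $o$. By Lemma \ref{lem:smoothing} for $L_j$, we may take $G_j$ smooth.

Define $G$ to be $G_j$ on $B_j$ and $o$ elsewhere. It is smooth away from $0$. It is continuous at $0$ because $G(B_j)\subset L_j$. By (S3), $G$ is a plot. But the coefficients of the smooth form $(1\times G)^*\theta$ are unbounded along $(v_j,b_j)\to(v_0,0)$. This contradiction proves the claim.

Choose $j$ such that $\omega$ and $d\omega$ are $j$-horizontal. For every plot $g$ of $P_j$, we have
\[
(1\times g)^*\omega=\sum_I f_I(v,t)\,dv_I\qquad\text{with}\quad \partial f_I/\partial t_i=0.
\]
Thus $\omega|_{V_j\times\{g(t)\}}$ is locally independent of $t$. By Lemma \ref{lem:smoothing}, every point of $P_j$ is joined to $o$ by a smooth path. So $(1\times g)^*\omega$ is the pullback of $\omega|_{V_j\times\{o\}}$. Every plot of $V_j\times P_j$ factors through some $1\times g$, and the lemma follows.
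\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
An open subset of $S$ is a finite union of manifolds, so it has countably many path components. Hence $S^\lp$ is second countable. It is Hausdorff, and plots are continuous maps to it. Let $P$ be the path component of $x$ in an open set $U\subset S$, and let $\rho$ be a bump function at $x$ supported in $U$. The function equal to $\rho$ on $P$ and to $0$ elsewhere agrees locally on $S^\lp$ with $\rho$ or with $0$, and its support lies in $P$. By Lemma \ref{lem:adm}, the topology is admissible.

By Lemma \ref{lem:rigid}, the stalk of $\Omega^*_{k(S)}$ at $x$ is the stalk of the de Rham complex of the stratum through $x$. Therefore $\Omega^*_{k(S)}$ is a resolution of $\R$, and $e$ is an isomorphism.

For $r$, we use the following criterion \cite[Proposition 2.18]{MW}. Let $\mathcal E\to\mathcal F$ be a map of sheaves of sets on the category of manifolds. Suppose that, for every manifold $W$, closed set $A\subset W$ and germ $s$ of a section of $\mathcal E$ along $A$, the map is surjective on concordance classes, relative to $A$, of sections over $W$ extending $s$. Then $\mathcal E(\A^\bullet)\to\mathcal F(\A^\bullet)$ is a weak equivalence. Lemma \ref{lem:smoothing} verifies the hypothesis for $C^\infty(-,k(S))\to C^0(-,S)$. The restriction $C^0(\A^\bullet,S)\to C^0(\Delta^\bullet,S)$ is a homology isomorphism by acyclic models. Hence $r$ is an isomorphism. The last assertion follows from \eqref{eq:square}.
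\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
(i) If $S$ is locally contractible, then $S^\lp=S$ and $\mathcal S^*_{\rm top}$ resolves $\R$, so $c$ is an isomorphism. If $S\to Y$ is a homotopy equivalence to a CW complex, then so is $S^\lp\to Y$, because $Y$ and $S^\lp\times[0,1]$ are locally path-connected. Then $c$ is an isomorphism by homotopy invariance. Now apply Theorem \ref{thm:reg}.

(ii) The first assertion is Proposition \ref{prop:lsc}. Fix a smooth function $\lambda:\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$. Putting $t=\lambda(s)$ gives a smooth contraction of each small ball in a weighted cone.

For parametrized stratifolds, we argue by induction on the attachments $S'=S\cup_fW$. Interior points of $W$ have Euclidean neighborhoods. On the open set $S\cup_f(\partial W\times[0,\varepsilon))$, let $h_s$ fix $S$ and multiply the collar coordinate by $\lambda(s)$. This homotopy is continuous. It is smooth because the structure functions are independent of the collar coordinate near $S$. Let $U\subset S'$ be an open neighborhood of $x\in S$. By induction, some open neighborhood $V_0$ of $x$ in $S$ contracts smoothly in $U\cap S$. Then
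\[
\{y\mid h_0(y)\in V_0\ \text{and}\ h_s(y)\in U\ \text{for all}\ s\in[0,1]\}
\]
is an open neighborhood of $x$ which contracts smoothly in $U$.

(iii) Every plot of $X$ factors locally through a skeleton $X^{(m)}$. Hence $\Omega^*(X)=\varprojlim\Omega^*(X^{(m)})$. Radial projection is a smooth retraction onto $X^{(m-1)}$ of the complement in $X^{(m)}$ of the centers of the $m$-cells. Pulling back by it and multiplying by a radial cut-off function, we see that the maps in this tower are surjective. The retractions also show that each skeleton has the sub-diffeology of $X$.

The simplex $\Delta^q$ is the image of a compact set under a plot, so every smooth map $\Delta^q\to X$ has its image in a skeleton. Comparing with the complexes $C'_*$ in the proof of Lemma \ref{lem:small}, we see that $\bigcup_mC_*(X^{(m)})\to C_*(X)$ is a quasi-isomorphism. So is its dual $C^*(X)\to\varprojlim C^*(X^{(m)})$. By \cite[Theorem 2.4]{K}, integration $\Omega^*(X^{(m)})\to C^*(X^{(m)})$ is a quasi-isomorphism for each $m$. Both towers consist of surjections, so Milnor's exact sequence gives the result.
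\end{proof}

\subsection{Proof of Proposition \ref{prop:irr}}

Let $Y$ be the wedge of the circle $\R/2\pi\mathbb Z$ and the sphere $\R^2\cup\{\infty\}$, joined at their origins $*$. Let $\phi:Y\to\R$ be a continuous function which is smooth on $Y-\{*\}$ and equals $\sin$ on the circle. Consider the functions which are smooth on $Y-\{*\}$ and are smooth functions of $\phi$ near $*$. Their germs at $*$ restrict isomorphically to the smooth germs on the circle. They make $Y$ a stratifold whose strata are the circle and the punctured sphere. A continuous map $u$ to $Y$ is a plot if and only if it is smooth on $u^{-1}(Y-\{*\})$ and $\phi\circ u$ is smooth.

If $\phi$ vanishes on the sphere, the stratifold is parametrized, and $\alpha$ is a quasi-isomorphism.

For the second structure, let $D_j^\pm\subset\R^2$ be the disc with center $a_j^\pm=(\pm2^{-j},0)$ and radius $2^{-j-3}$, for $j\ge1$. On the sphere, let $\phi$ be a sum of non-negative bump functions supported in these discs, with maximum $j^{-1/4}$ at $a_j^\pm$. Let $\gamma_1$ be a smooth loop at $*$, constant near its ends, which runs once around the circle with diameter $[0,3/4]\times\{0\}$. Put $\gamma_j=2^{1-j}\gamma_1$. These loops miss all the discs.

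The linear homotopy from $\gamma_j$ to $\gamma_{j+1}$ meets only the disc $D_j^+$, so it is a plot. Thus a closed $1$-form $\omega$ has the same period on all the $\gamma_j$. The path which runs through $\gamma_j$ during $[2^{-j},2^{1-j}]$ for each $j$, and is otherwise constant, is also a plot. The integral of $\omega$ along it over $[0,1]$ is finite and equals $\sum_j\int_{\gamma_j}\omega$. Hence $\int_{\gamma_1}\omega=0$.

It remains to show that $\gamma_1$ is not a boundary in $C_*(k(Y))$. We use an elementary case of the quantitative Sard theorem; cf.\ \cite{Yo}. Suppose that $\gamma_1=\partial\zeta$. The loop $\gamma_1$ is non-zero in the ordinary homology of $Y-\{a_j^+,a_j^-\}$. So for each $j$, a simplex $\sigma$ of $\zeta$ takes one of the values $a_j^\pm$ at some $t_j\in\Delta^2$. Then $t_j$ is a local maximum of the smooth function $\phi\circ\sigma$ on $\A^2$, with value $j^{-1/4}$.

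There are finitely many simplices in $\zeta$. For large $m$, the pigeonhole principle gives $i<j\le m$ belonging to the same $\sigma$, with $|t_i-t_j|=O(m^{-1/2})$. The derivative of $\phi\circ\sigma$ vanishes at both ends of the segment from $t_i$ to $t_j$, so its component along the segment is $O(|t_i-t_j|^2)$. Therefore
\[
\tfrac14m^{-5/4}\le i^{-1/4}-j^{-1/4}=O(|t_i-t_j|^3)=O(m^{-3/2}),
\]
which is absurd. Thus some class in $H^1(A^*(k(Y)))$ is non-zero on $\gamma_1$, and it is not in the image of $H^1(\alpha)$. \qed

\section{The union of two analytic hypersurfaces}\label{sect:double}

Let $F$ be a reduced equation with isolated singularities, and write $X=X_F$. Let $\pi:X\to M$ be the projection, with sections $s_0(x)=(x,0)$ and $s_1(x)=(x,F(x))$. The set $\Sigma$ is closed and discrete. No point of $\Sigma$ is isolated in $Z$, since the maximal ideal is not principal. Thus $Z-\Sigma$ is dense in $Z$.

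The function $F$ generates the analytic ideal of $Z$ at every point, so $Z$ is coherent. For a coherent analytic set, the analytic ideal generates the ideal of smooth germs vanishing on the set \cite[Theorem VI.3.10]{Ma}. Hence every smooth function vanishing on $Z$ is a smooth multiple of $F$.

Let $\K^q$ be the sheaf of smooth $q$-forms on $M$ whose pullback to the hypersurface $Z-\Sigma$ is zero. This condition means that $dF\wedge\kappa$ vanishes at the points of $Z$. Therefore
\begin{equation}\label{eq:K}
\kappa\in\K^q\iff dF\wedge\kappa=F\theta\ \text{ for some smooth form }\theta.
\end{equation}

\subsection{Souriau forms on $X_F$}

A function or form is {\it flat} at a point if its Taylor series there is zero.

\begin{lem}\label{lem:flat}
Let $p$ be a plot of $M$ such that $F\circ p$ is flat at a point $u$. Then $p^*\kappa$ is flat at $u$ for every section $\kappa$ of $\K^q$.
\end{lem}

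\begin{proof}
Take coordinates near $p(u)$, and let $\iota_i$ be contraction with $\partial_i$. By \eqref{eq:K},
\[
(\partial_iF)\,\kappa=dF\wedge\iota_i\kappa+F\,\iota_i\theta .
\]
So $(\partial_iF\circ p)\,p^*\kappa$ is flat at $u$. If some $\partial_iF\circ p$ is not flat at $u$, we are done, because formal power series form an integral domain. Otherwise $p(u)\in\Sigma$. The ideal $(\partial_1F,\dots,\partial_nF)$ contains a power of the maximal ideal, so $p-p(u)$ is flat at $u$. Then $p^*\kappa$ is flat at $u$; for $q=0$ we use that $\kappa$ vanishes on $Z$.
\end{proof}

\begin{prop}\label{prop:forms}
For every open set $O\subset M$, the map
\[
(s_0^*,\,s_1^*-s_0^*):\Omega^*(\pi^{-1}(O))\to\Omega^*(O)\oplus\K^*(O)
\]
is an isomorphism of complexes. For a form $\omega$ and a plot $P=(p,z)$, the value of $P^*\omega$ at each point is that of $p^*s_0^*\omega$ or that of $p^*s_1^*\omega$.
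\end{prop}

\begin{proof}
The map is well defined because $s_0=s_1$ on $Z$. A plot $P=(p,z)$ factors through $s_1$ on $\{z\ne0\}$ and through $s_0$ on the interior of $\{z=0\}$. The union of these sets is dense, so the map is injective.

The form $\pi^*\eta$ is sent to $(\eta,0)$. It remains to construct a preimage $\omega$ of $(0,\kappa)$. For a plot $P=(p,z)$, let $U_P$ be the open set of points at which $z$ is not flat. Define
\[
\omega_P=p^*\kappa\ \text{ on }U_P,\qquad \omega_P=0\ \text{ elsewhere}.
\]
The set $\{z\ne0\}$ is dense in $U_P$, so $z=F\circ p$ on $U_P$. At a boundary point of $U_P$, both $z$ and $z-F\circ p$ are flat, and hence so is $F\circ p$. By Lemma \ref{lem:flat}, $p^*\kappa$ is flat on the boundary of $U_P$. Therefore $\omega_P$ is smooth.

Let $\psi$ be a smooth map into the domain of $P$. At each point, each of the smooth forms $\psi^*\omega_P$ and $\omega_{P\psi}$ equals $0$ or $(p\psi)^*\kappa$. Where $z\psi\ne0$, both equal $(p\psi)^*\kappa$. Where $z\psi\ne Fp\psi$, both vanish. On the interior of the remaining set we have $Fp\psi=0$, so $(p\psi)^*\kappa=0$ by Lemma \ref{lem:flat}. The two forms thus agree on a dense set, and hence everywhere. So $\omega$ is a Souriau form. Clearly $s_0^*\omega=0$, and $s_1^*\omega=\kappa$ because $F$ is nowhere flat. The last assertion follows from the construction.
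\end{proof}

\subsection{The relative complex at a singular point}

Fix $a\in\Sigma$. Let $\hO^*$ be the complex of formal forms at $a$, and put
\[
\hK^q=\{\kappa\in\hO^q\mid dF\wedge\kappa\in F\hO^{q+1}\}.
\]
Formal power series are a flat module over convergent ones. So every formal solution $(\kappa,\theta)$ of the linear system $dF\wedge\kappa=F\theta$ is a finite combination of analytic solutions with formal coefficients. By Borel's theorem, these coefficients are Taylor series of smooth germs. In view of \eqref{eq:K}, Taylor expansion gives an exact sequence of complexes
\begin{equation}\label{eq:taylor}
0\to\K^*_{a,\infty}\to\K^*_a\to\hK^*\to0,
\end{equation}
where $\K^*_{a,\infty}$ consists of the germs in $\K^*_a$ which are flat at $a$.

We apply Hironaka's embedded resolution, in the canonical form of \cite{BM}, near each point of $\Sigma$. Since the singularities of the complexification are isolated, all centers lie over $\Sigma$, and the local resolutions glue. We obtain a manifold $\widetilde M$ and a proper analytic map $\beta:\widetilde M\to M$ which is an isomorphism over $M-\Sigma$. In suitable coordinates at each point of $\beta^{-1}(Z)$, the function $F\circ\beta$ is a unit times a monomial, and $\beta^{-1}(\Sigma)$ is a union of coordinate hyperplanes.

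\begin{lem}\label{lem:flatpart}
The complex $\K^*_{a,\infty}$ is acyclic.
\end{lem}

\begin{proof}
Put $E=\beta^{-1}(a)$. We first note that $\beta^*$ identifies the germs of forms flat at $a$ with the germs along $E$ of forms flat on $E$. Indeed, push a form of the latter kind down to a punctured neighborhood of $a$. In a chart of $\widetilde M$, each derivative of each of its coefficients is a function flat on $E$ divided by a power of the Jacobian determinant of $\beta$. This determinant is analytic and, near $E$, vanishes only on $E$. By the {\L}ojasiewicz inequality, its absolute value is locally bounded below by a constant times a power of the distance to $E$. Since $\beta$ is proper, all these derivatives tend to $0$ at $a$. So the form extends smoothly and is flat at $a$.

Let $\mathcal L^*$ be the complex of fine sheaves, on a neighborhood of $E$, consisting of the forms which are flat on $E$ and have zero pullback to $\beta^{-1}(Z-\Sigma)$. We have shown that $\K^*_{a,\infty}=\Gamma(E,\mathcal L^*|_E)$. In a coordinate box centered at a point of $E$, we have
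\[
E=\{y_1\cdots y_l=0\},\qquad\beta^{-1}(Z)=\{y_1\cdots y_m=0\},\qquad 1\le l\le m.
\]
Let $h$ be contraction with $\partial/\partial y_1$ followed by integration in the first variable from $0$ to $y_1$. It preserves flatness on $\{y_i=0\}$ for $i\le l$, and the vanishing of the pullback to $\{y_i=0\}$ for $l<i\le m$. So it preserves $\mathcal L^*$. Our forms vanish on $\{y_1=0\}$, and hence $dh+hd=1$. Thus $\mathcal L^*|_E$ is a bounded exact complex of fine sheaves on a compact space. Its complex of global sections is therefore exact.
\end{proof}

For the formal part, we use two known facts. They are usually stated over $\mathbb C$ and descend to $\R$ by extension of scalars.
\begin{enumerate}
\item[(B1)] If $\eta\in\hO^q$ with $q<n$ and $dF\wedge\eta=0$, then $\eta\in dF\wedge\hO^{q-1}$. This is the exactness of the Koszul complex of the regular sequence $\partial_1F,\dots,\partial_nF$.
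\item[(B2)] On $H''=\hO^n/(dF\wedge d\hO^{n-2})$, multiplication by $F$ is injective and has a cokernel of dimension $\mu_a$. This is the theorem of Brieskorn and Sebastiani that the Brieskorn lattice is free of rank $\mu_a$ \cite{Bri, Se}; see \cite[Section 3]{Bri} for the passage to formal forms.
\end{enumerate}

\begin{lem}\label{lem:formal}
One has $H^q(\hK^*)=0$ for $q\ne n$, and $\dim H^n(\hK^*)=\mu_a-\tau_a$.
\end{lem}

\begin{proof}
We first prove the following, by a device familiar from \cite{Ma2}.
\begin{enumerate}
\item[$(*)$] If $\deg\gamma\le n-2$ and $dF\wedge d\gamma=0$, then $\gamma=\sum_{m\ge0}F^m\Gamma_m$ with each $\Gamma_m$ closed.
\end{enumerate}
By (B1), we find successively $\gamma_0=\gamma,\gamma_1,\dots$ with $d\gamma_j=dF\wedge\gamma_{j+1}$. The form $\Gamma_0=\sum_j(-F)^j\gamma_j/j!$ is closed, and $\gamma=\Gamma_0+F\gamma'$ with $dF\wedge d\gamma'=0$. Iteration gives $(*)$.

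A non-zero constant is not in $\hK^0$, since $dF$ has lower order than $F$. So $H^0(\hK^*)=0$.

Let $1\le q\le n-1$, and let $\kappa\in\hK^q$ be closed. Write $\kappa=d\gamma$ and $dF\wedge\kappa=F\theta$. We claim that $\theta=dF\wedge d\lambda$ for some $\lambda\in\hO^{q-1}$. For $q=n-1$, this is the injectivity in (B2). Let $q\le n-2$. Multiplying the equation $dF\wedge\kappa=F\theta$ by $dF$, and differentiating it, we obtain $dF\wedge\theta=0$ and $d\theta=0$. By (B1), $\theta=dF\wedge\eta$ with $dF\wedge d\eta=0$. By $(*)$ and the formal Poincar\'e lemma, $\eta=\sum F^md\lambda_m$. Then $\lambda=\sum F^m\lambda_m$ proves the claim.

It follows that $dF\wedge d(\gamma-F\lambda)=0$. By $(*)$, $\gamma$ is the sum of a closed form and a multiple of $F$. Multiples of $F$ lie in $\hK^*$, so $\kappa$ is exact in $\hK^*$.

Finally, $\hK^n=\hO^n$. Define $b:\hO^n\to H''/FH''$ by $b(d\eta)=[dF\wedge\eta]$. This is well defined, because $\eta$ is unique up to an exact form. We have $b(d\eta)=0$ if and only if $dF\wedge(\eta-d\lambda)\in F\hO^n$ for some $\lambda$. Thus $\Ker b=d\hK^{n-1}$. The cokernel of $b$ is $\hO^n/(F\hO^n+dF\wedge\hO^{n-1})$, of dimension $\tau_a$. By (B2), the image of $b$ has dimension $\mu_a-\tau_a$.
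\end{proof}

Combining the two lemmas with \eqref{eq:taylor}, we obtain
\begin{equation}\label{eq:stalk}
H^q(\K^*_a)=0\quad(q\ne n),\qquad \dim H^n(\K^*_a)=\mu_a-\tau_a.
\end{equation}

We also need the real form of a theorem of K.~Saito \cite{Sa}. It states that a holomorphic germ with an isolated critical point which belongs to its Jacobian ideal is, in suitable coordinates, weighted homogeneous with positive rational weights.

\begin{lem}\label{lem:saito}
One has $\mu_a=\tau_a$ if and only if $F$ is weighted homogeneous with positive integer weights in suitable real analytic coordinates at $a$.
\end{lem}

\begin{proof}
Euler's identity gives one implication. Suppose that $\mu_a=\tau_a$. By the splitting lemma, we may split off a non-degenerate quadratic form and assume that $F$ has order at least $3$. There is a real analytic vector field $\xi$ with $\xi F=F$. Saito's theorem gives a holomorphic Euler field $\xi_0$ with $\xi_0F=F$. By the exactness of the Koszul complex, the coefficients of $\xi-\xi_0$ lie in the Jacobian ideal, so they have order at least $2$. Hence $\xi(a)=0$, and the linear part of $\xi$ is diagonalizable with positive rational eigenvalues $w_i$.

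By the Poincar\'e--Dulac theorem \cite[Section 5]{IY}, there are real analytic coordinates in which $\xi=\sum w_ix_i\partial_i+\nu$, where $\nu$ has order at least $2$ and commutes with the linear part. Then $\nu$ acts nilpotently on the finite dimensional space of polynomials of a given weight $w$. The part $F_w$ of $F$ of weight $w$ satisfies $(w-1+\nu)F_w=0$. So $F_w=0$ unless $w=1$. It remains to clear denominators.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:double} and Corollary \ref{cor:alg}}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Give $X$ the subspace topology. It is triangulable \cite{Lo} and has dimension $n$. Thus $c$ is an isomorphism, which we regard as the identity, and $H(\alpha)\circ e=r$.

{\it Step 1: the map $e$.} Near a point outside $\pi^{-1}(\Sigma)$, the set $X$ is a manifold or a pair of transverse hyperplanes, so the Poincar\'e lemma holds there. Over $a\in\Sigma$ there is one point of $X$. By Proposition \ref{prop:forms}, the stalk of $\Omega^*_X$ at it is $\Omega^*_{M,a}\oplus\K^*_a$. By \eqref{eq:stalk}, the only cohomology sheaves of $\Omega^*_X$ are $\R$ in degree $0$ and a sheaf in degree $n$ supported on the discrete set $\pi^{-1}(\Sigma)$. Since $H^{q}(X;\R)=0$ for $q>n$, the long exact sequence of hypercohomology shows that $e$ is an isomorphism in degrees other than $n$, and that
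\begin{equation}\label{eq:ses}
0\to H^n(X;\R)\xrightarrow{\ e\ }H^n(\Omega^*(X))\to\prod_{a\in\Sigma}H^n(\K^*_a)\to0
\end{equation}
is exact. The map to the product takes germs.

{\it Step 2: $r$ is injective.} Put $\widetilde X=X_{F\circ\beta}\subset\widetilde M\times\R$. After dividing $z$ by a unit, $\widetilde X$ is locally a manifold or is given by $z(z-y_1^{m_1}\cdots y_n^{m_n})=0$. So it is locally a weighted cone. By Proposition \ref{prop:lsc}, $H(\alpha)\circ e$ is injective for $\widetilde X$ and for $M$.

Let $M_0\subset X$ and $\widetilde M_0\subset\widetilde X$ be the sheets $z=0$, and suppose that $r(u)=0$. By naturality, $u$ pulls back to zero on $M_0$ and on $\widetilde X$. Hence $u$ comes from a class $u'$ in the kernel of the composite
\[
\check H^*(X,M_0)\to\check H^*(\widetilde X,\widetilde M_0)\to\check H^*(\widetilde X).
\]
The map $\beta\times1$ is closed and sends $\widetilde X-\widetilde M_0$ bijectively onto $X-M_0$. So the first arrow is an isomorphism by strong excision \cite[Theorem 6.6.5]{Sp}. The second is injective, because $\widetilde M_0$ is a retract of $\widetilde X$. Thus $u'=0$ and $u=0$.

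{\it Step 3: $H^n(\alpha)$ and $r$ have the same image in degree $n$.} All $n$-forms on $X$ are closed, by Proposition \ref{prop:forms}. By linear duality, it suffices to show that $\int_\zeta\omega=0$ for every $n$-form $\omega$ and every smooth $n$-cycle $\zeta$ which bounds a continuous chain.

Choose smooth functions $\chi_j:M\to[0,1]$ which vanish near $\Sigma$ and tend pointwise to $1$ on $M-\Sigma$. By \eqref{eq:ses}, the class of $(\chi_j\circ\pi)\omega$ is in the image of $e$. Its period on $\zeta$ is therefore zero. Let $\sigma$ be a simplex of $\zeta$. By Proposition \ref{prop:forms}, $\sigma^*\omega$ vanishes wherever $\pi\sigma$ is not a local diffeomorphism. The other points of $(\pi\sigma)^{-1}(\Sigma)$ are isolated in that set. So $\sigma^*\omega=0$ almost everywhere on $(\pi\sigma)^{-1}(\Sigma)$. Dominated convergence now gives $\int_\zeta\omega=0$.

Steps 1--3 show that $H^q(\Omega^*(X))=\operatorname{Im}e\oplus\Ker H^q(\alpha)$ for every $q$. Assertion (i) follows from Step 1 and \eqref{eq:stalk}.

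If $\alpha$ is a quasi-isomorphism, then $\mu_a=\tau_a$ for all $a$ by (i). Conversely, assume these equalities. Use the coordinates of Lemma \ref{lem:saito}, and give $z$ the weight of $F$. Then $X$ is locally a weighted cone, and Theorem \ref{thm:list} (ii) applies. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
(i) Put $G=xy(y-x)(y-x^2)$. Its factors define four distinct smooth real curves through the origin, so $G$ is a reduced equation with an isolated singularity there. Suppose that $dx\wedge dy=d\kappa$ with $\kappa\in\K^1_0$. Write $\kappa=\iota_\xi(dx\wedge dy)$. Then $\xi$ is tangent to the four curves and has divergence $1$. Tangency to the axes gives $\xi=xf\,\partial_x+yg\,\partial_y$ with $f$ and $g$ smooth. Tangency to $y=x$ gives $g(0)=f(0)$, and tangency to $y=x^2$ gives $g(0)=2f(0)$. So the divergence at the origin is $f(0)+g(0)=0$, a contradiction. By \eqref{eq:stalk}, $\mu>\tau$ for $G$.

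The polynomial $F=G(x_1,x_2)+x_3^2+\dots+x_n^2$ has the same $\mu$ and $\tau$ at the origin. We check that it is a reduced equation there for $n\ge3$. Its complex zero set is irreducible, since it has an isolated singularity and dimension at least $2$. As $G$ takes negative values near $0$, this set has real regular points arbitrarily near $0$. An analytic germ vanishing on the real zero set vanishes on the complex one near these points. By irreducibility, it is divisible by $F$.

Now restrict $F$ to the sphere $M=\{x_1^2+\dots+x_{n+1}^2=\varepsilon^2\}$. For small $\varepsilon$, the origin is the only critical point of $F$ in the closed $\varepsilon$-ball of $\R^n$. The boundary of this ball is transverse to $F^{-1}(0)$, because $|x|^2$ has finitely many critical values on the regular part of an algebraic set. Hence $\Sigma$ consists of the two poles of $M$, where $x_1,\dots,x_n$ are coordinates. Theorem \ref{thm:double} gives $\dim\Ker H^n(\alpha)=2(\mu-\tau)>0$ for $X_F$.

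(ii) Let $M$ be the unit sphere in $\R^4$ with coordinates $(x,y,s,w)$, and put $F=G(x,y)(y-sx)$. The singularities are not isolated, but Lemma \ref{lem:flat} remains true for every $3$-form $\kappa$. Indeed, in local coordinates choose a derivative $\partial^IF$ of least order such that $\partial^IF\circ p$ is not flat at $u$. It exists because $F$ is nowhere flat, and $|I|\ge1$. Write $\partial^IF=\partial_iF'$ with $F'$ a derivative of order $|I|-1$. Then $F'\circ p$ is flat at $u$, and the identity $(\partial_iF')\kappa=dF'\wedge\iota_i\kappa$ shows that $p^*\kappa$ is flat at $u$.

The proof of Proposition \ref{prop:forms} now gives a form $\omega_\kappa$ on $X_F$ with $s_0^*\omega_\kappa=0$ and $s_1^*\omega_\kappa=\kappa$. It is closed, since a form is determined by its restrictions to the two sheets. Suppose that $\omega_\kappa=d\eta$. On the hemisphere $w>0$, write
\[
s_1^*\eta-s_0^*\eta=\iota_\xi(dx\wedge dy\wedge ds),\qquad\text{so that}\quad\kappa=(\operatorname{div}\xi)\,dx\wedge dy\wedge ds.
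\]
The field $\xi$ is tangent to the five surfaces defined by the factors of $F$. As in (i), $\xi=xf\,\partial_x+yg\,\partial_y+h\,\partial_s$ with $f=g=0$ on the axis $x=y=0$. Tangency to $y=sx$ gives $h=s(g-f)=0$ on the axis. Therefore $\operatorname{div}\xi=f+g+\partial_sh=0$ there. So the class of $\omega_\kappa$ determines the values of $\kappa$ at all points of the axis. Hence $H^3(\Omega^*(X_F))$ is infinite dimensional.
\end{proof}

\section{Appendix: Stratifolds}

We follow \cite{Kr}; see also \cite[Appendix B]{K}. A {\it stratifold} is a locally compact, second countable Hausdorff space $S$ with an algebra $\C$ of continuous functions which is locally detectable and closed under composition with smooth functions. The $i$th stratum $S^i$ consists of the points $x$ at which the derivations of the algebra of germs $\C_x$ form a space of dimension $i$. One requires that the sets $\bigcup_{j\le i}S^j$ be closed, that $S^i$ be an $i$-manifold, that restriction give isomorphisms $\C_x\cong C^\infty(S^i)_x$, and that $\C$ contain bump functions subordinate to every neighborhood of every point. As in \cite{Kr}, stratifolds are finite dimensional.

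The plots of $k(S)$ are the maps $u$ such that $\phi\circ u$ is smooth for every $\phi\in\C$. We use three consequences of the definitions.
\begin{enumerate}
\item[(S1)] Plots are continuous, since the sets $\{\phi\ne0\}$ form a basis of the topology. The functor $k$ gives an open subset its sub-diffeology.
\item[(S2)] For an open set $V\subset\R^i$ and a stratifold $L$, one has $k(V\times L)=V\times k(L)$. Indeed, a structure germ on the product is a smooth function of the coordinates of $V$ and of finitely many structure germs on $L$.
\item[(S3)] Let $o$ be a point of the $0$-stratum of $L$. A map $u$ is a plot of $k(L)$ if and only if it is continuous and its restriction to $u^{-1}(L-\{o\})$ is a plot. Indeed, every structure function is constant near $o$.
\end{enumerate}

A stratifold is {\it regular} if each $x\in S^i$ has an open neighborhood isomorphic to $V\times L$, where $V$ is a neighborhood of $x$ in $S^i$, the $0$-stratum of the stratifold $L$ is a single point $o$, and the isomorphism is the identity on $V=V\times\{o\}$. We may take $V$ to be a coordinate ball, and we call $V\times L$ a {\it product chart}.

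A stratifold is {\it parametrized} if it is built by finitely many attachments $S'=S\cup_fW$. Here $W$ is a manifold of dimension greater than that of $S$, with compact collared boundary, and $f:\partial W\to S$ is a morphism. The structure functions of $S'$ are those which restrict to structure functions on $S$, are smooth on $W$, and are independent of the collar coordinate near $\partial W$.

\end{document}
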